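\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
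\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Quantum Feedback Control in Infinite Dimensions]{The Bellman Equation of Quantum Feedback Control in Infinite Dimensions: Well-Posedness and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Optimal feedback control of a continuously monitored quantum system leads to Belavkin's Bellman equation, a degenerate second order integro-differential equation on the set of density operators. For an infinite dimensional system, such as a cavity mode or a particle in a potential, unbounded operators enter its drift, its diffusion and its jumps, and no uniqueness theory has been available. We prove a comparison principle for semicontinuous viscosity solutions under a Lyapunov condition of Chebotarev--Fagnola type. We show that the value function is the unique solution and that it is the limit of the value functions of finite level truncations. Homodyne detection, photon counting and unobserved channels may be present together, every coefficient may be controlled, and there may be two opposing controllers. For bounded coefficients the Lyapunov condition is not needed. The proof lifts states to their purifications and doubles the variables with a regularized Bures distance. We apply the results to position measurement in an arbitrary nonnegative potential and to nonlinear cavities.
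\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study dynamic programming for a monitored quantum system on an infinite dimensional Hilbert space $H$. The system has a Hamiltonian $\mathsf H^\theta$ and finitely many coupling operators $L_j^\theta$, which depend on a control parameter $\theta$. The channels $j\in I_d$ are observed by homodyne detection, the channels $j\in I_c$ by photon counting, and the channels $j\in I_u$ are not observed. Omitting $\theta$, set
\begin{equation}\label{eq:coeff}
\begin{gathered}
G=-i\mathsf H-\frac12\sum_jL_j^*L_j,\qquad Q_j(\rho)=L_j\rho L_j^*,\qquad \Sigma_j(\rho)=L_j\rho+\rho L_j^*,\\
F(\rho)=G\rho+\rho G^*+\sum_{j\notin I_c}Q_j(\rho),\qquad r(\rho)=\sum_{j\in I_c}\Tr Q_j(\rho).
\end{gathered}
\end{equation}
The state conditioned on the observations is a density operator which follows Belavkin's filtering equation
\begin{equation}\label{eq:belavkin}
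\dd\rho=\big(F(\rho)+r(\rho)\rho\big)\dd s+\sum_{j\in I_d}\big(\Sigma_j(\rho)-\rho\Tr\Sigma_j(\rho)\big)\dd\hat W_j+\sum_{j\in I_c}\Big(\frac{Q_j(\rho)}{\Tr Q_j(\rho)}-\rho\Big)\dd\Pi_j .
\end{equation}
Here the $\hat W_j$ are Wiener processes and $\Pi_j$ is a counting process with intensity $\Tr Q_j(\rho)$. We write $\theta=(a,b)$. The controller $a$ minimizes the expectation of $\int_t^Tf^{\theta(s)}(\rho(s))\dd s+g(\rho(T))$, and an opponent $b$ maximizes it. Optimal control is the case in which $b$ takes a single value. The value function should then solve
\begin{equation}\label{eq:HJB}
\partial_tu+\inf_a\sup_b\big\{\cA^\theta u+\cI^\theta u+f^\theta\big\}=0,\qquad u(T,\cdot)=g,
\end{equation}
where
\begin{align*}
\cA u(\rho)&=Du\big[F(\rho)+r(\rho)\rho\big]+\frac12\sum_{j\in I_d}D^2u\big[\Sigma_j(\rho)-\rho\Tr\Sigma_j(\rho)\big]^2,\\
\cI u(\rho)&=\sum_{j\in I_c}\Tr Q_j(\rho)\,\Big(u\Big(\frac{Q_j(\rho)}{\Tr Q_j(\rho)}\Big)-u(\rho)\Big).
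\end{align*}
The Bellman equation of quantum feedback goes back to Belavkin's work in the 1980s \cite{Bel}; see also \cite{GBS,BNM}. It is degenerate, so smooth solutions cannot be expected. The question we answer is whether it characterizes the value function in the viscosity sense when $\dim H=\infty$.

\medskip
\paragraph{\textbf{Literature: finite dimensional case.}}
If $\dim H<\infty$, then \eqref{eq:belavkin} is a controlled jump diffusion on a compact convex set of matrices, and the tools of \cite{CIL} are available. Bellman equations for a qubit are studied in \cite{BEB}. The use of viscosity solutions to verify optimal protocols is explained in \cite{JS}. Kolokoltsov \cite{Kol} introduced dynamic quantum games and solved their Isaacs equations for special detection schemes, which make the diffusion nondegenerate. Linear systems in Gaussian states reduce to finitely many variables \cite{DJ}.

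\medskip
\paragraph{\textbf{Literature: infinite dimensional case.}}
For the filtering equation itself we refer to \cite{BH,Hol,MR} and to the survey \cite{Kol2}. Lyapunov conditions which make an unbounded Lindblad generator conservative are due to Chebotarev and Fagnola \cite{CF}. The derivations of the Bellman equation in \cite{GBS,BNM} presuppose a smooth value function. The closest rigorous work is that of Chalal, Amini, Amini and Lauri\`ere \cite{CAAL}, who prove the dynamic programming principle by embedding the states in the Hilbert--Schmidt operators. Sritharan \cite{Sri} proves a verification theorem under regularity hypotheses, and lists infinite dimensional quantum feedback as his Open problem 5.

The theory of second order equations in Hilbert spaces \cite{Lio3,FGS,TZ} allows an unbounded linear drift, but its general results ask for a Lipschitz diffusion coefficient. The Bellman equation of the classical Zakai equation was treated in \cite{Lio2,GS} by estimates in weighted Sobolev spaces, which are specific to that equation.

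\medskip
\paragraph{\textbf{Our contributions.}}
Three features keep \eqref{eq:HJB} outside these theories.
\begin{itemize}
\item The states form a set with empty interior in the trace class, whose norm is not smooth.
\item Controlled unbounded operators appear in the second order term and in the nonlocal term.
\item The Hilbert--Schmidt norm does not fit the dynamics. If $\mathsf H=0$ and the position of a particle is measured, the kernel of the unnormalized filter satisfies $\EE|\varrho(s,x,y)|^2=e^{4xys}|\varrho(0,x,y)|^2$, so there is no mean square bound in that norm.
\end{itemize}
We therefore lift a state $\rho$ to a Hilbert--Schmidt operator $X$ with $XX^*=\rho$. The lifted dynamics is linear and preserves $\EE\|X\|_2^2$. Hence it also preserves the mean square distance of two solutions, however large the coefficients are. All our estimates are finite rank versions of this fact. The results are as follows.
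\begin{enumerate}[label=(\roman*)]
\item The value functions of the finite level truncations converge to the value function $V$, uniformly on sets of bounded energy (Theorem \ref{th:conv}), and $V$ is a viscosity solution of \eqref{eq:HJB} (Theorem \ref{th:exist}).
\item Every viscosity subsolution lies below every viscosity supersolution (Theorem \ref{th:comp}). This is the main result. It implies that $V$ is the unique solution and that games with separated controls have a value (Corollary \ref{cor:unique}).
\item If the operators are bounded, then $V$ is the unique bounded solution on the set of all density operators, with the usual Fr\'echet test functions and with no Lyapunov assumption (Theorem \ref{th:bounded}).
\end{enumerate}

\paragraph{\textbf{Comparison with earlier work.}}
We know of no earlier uniqueness theorem for viscosity solutions of \eqref{eq:HJB} with $\dim H=\infty$, even for bounded operators and one controller. We assume neither nondegeneracy nor convexity, and the detectors may be inefficient. We do require compact control sets and costs which grow more slowly than the Lyapunov function.

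Several ingredients are known. The relation between purifications and the Bures distance is Uhlmann's theorem \cite{Uhl}. Purification is the quantum counterpart of Lions' lift of measures to random variables; see \cite{dFGSW} for a lift on which an unbounded operator acts fiberwise, as it does here. Maximizing over the tail variables in order to apply the Crandall--Ishii lemma is due to Lions \cite{Lio3}. Replacing an unbounded term by a one-sided bound in the definition of solution is standard \cite[Chapter 3]{FGS}. Galerkin approximations under a Lyapunov condition are used in \cite{MR}, and Lemma \ref{lem:cutoff} follows the convexity argument for quasicentral approximate units \cite{Arv}. The main new step is Proposition \ref{prop:key}. It constructs a penalization which depends on finitely many matrix entries and is almost superharmonic for all controls at once.

\medskip
\paragraph{\textbf{Applications.}}
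In Section \ref{sec:appl} we verify the assumptions for a monitored particle in any nonnegative locally integrable potential, and for a cavity with Kerr nonlinearity, two-photon loss and adaptive detection. For the cavity we also bound the error caused by truncating the Fock space.

\section{Notation}

\begin{itemize}
\item $H$ is a complex, separable, infinite dimensional Hilbert space with identity $\one$. We write $L_2(\mathcal K,H)$ for the Hilbert--Schmidt operators, $\|\cdot\|_2$ for their norm and $\|\cdot\|_1$ for the trace norm. For a bilinear form $M$ we set $M[y]^2=M[y,y]$.
\item $\cT$ is the real Banach space of self-adjoint trace class operators, $\cT_+$ is its positive cone, and $\cD=\{\rho\in\cT_+:\Tr\rho=1\}$. All subsets of $\cT$ carry the trace norm. We have
\begin{equation}\label{eq:XY}
\|XX^*-YY^*\|_1\le(\|X\|_2+\|Y\|_2)\|X-Y\|_2 .
\end{equation}
If $0\le K\le\one$, then $(\one-K)^2\le\one-K^2$, and \eqref{eq:XY} gives
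\begin{equation}\label{eq:gentle}
\|\rho-K\rho K\|_1\le2(\Tr\rho)^{1/2}\big(\Tr(\one-K^2)\rho\big)^{1/2},\qquad\rho\in\cT_+ .
\end{equation}
\item $N$ is a self-adjoint operator with an orthonormal eigenbasis $(e_i)$ and eigenvalues $1\le\lambda_1\le\lambda_2\le\dots\to\infty$. We put $H_+=D(N^{1/2})$ and $\|x\|_+=\|N^{1/2}x\|$, and $H_+\subset H\subset H_-$ is the associated Gelfand triple.
\item $H_n$ is the span of $e_1,\dots,e_n$, and $P_n$ is the projection onto $H_n$, which is also defined on $H_-$. We denote by $S_n$ the Euclidean space of self-adjoint operators $A=P_nAP_n$, with the norm $\|\cdot\|_2$.
\item The \emph{energy} of $\rho\in\cT_+$ is $E(\rho)=\sum_i\lambda_i\langle e_i,\rho e_i\rangle\in[\Tr\rho,\infty]$. It is lower semicontinuous. We set
\[
\cC=\{\rho\in\cT_+:E(\rho)<\infty\},\qquad \cC_R=\{\rho\in\cT_+:E(\rho)\le R\},\qquad \cC^n=\cT_+\cap S_n .
\]
The intersections of these sets with $\cD$ are $\cS$, $\cS_R$ and $\cS^n$. By \eqref{eq:gentle} with $K=P_n$, each $\cC_R$ is compact. For $\rho\in\cC$ the operator $\hat\rho=N^{1/2}\rho N^{1/2}$ lies in $\cT_+$ and has trace $E(\rho)$.
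\item Costs, value functions, subsolutions and supersolutions are always extended from states to positive operators by homogeneity: $u(m\rho)=m\,u(\rho)$ for $m\ge0$. ``Homogeneous'' means positively homogeneous of degree one. With this convention,
\[
\cI u(\rho)=\sum_{j\in I_c}u(Q_j(\rho))-r(\rho)u(\rho).
\]
\end{itemize}

\section{The Control Problems}\label{sec:control}

Let $\Theta=\Lambda_1\times\Lambda_2$, where $\Lambda_1$ and $\Lambda_2$ are compact metric spaces. We use the reference probability formulation of quantum filtering \cite{BH}. On their canonical space, let $W_j$, $j\in I_d\cup I_u$, be real Wiener processes and let $\Pi_j$, $j\in I_c$, be Poisson processes of rate one, all independent. The observation filtration $(\mathcal Y_s)$ is the augmented filtration of $W_j$, $j\in I_d$, and $\Pi_j$, $j\in I_c$. We write $\EE_t=\EE[\,\cdot\,|\mathcal Y_t]$.

A control is a $(\mathcal Y_s)$-predictable process $\theta(\cdot)=(a(\cdot),b(\cdot))$ on $[t,T]$ with values in $\Theta$. A strategy $\mathbf b$ maps controls $a(\cdot)$ to controls $b(\cdot)$, in such a way that controls which agree up to a stopping time have images which agree up to that time.

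\subsection{The Lifted Problem}
For $\rho\in\cC$ and a control $\theta(\cdot)$, consider
\begin{equation}\label{eq:lift}
\dd X=\Big(G+\frac{|I_c|}2\Big)X\dd s+\sum_{j\notin I_c}L_jX\dd W_j+\sum_{j\in I_c}(L_j-\one)X(s-)\dd\Pi_j,\qquad X(t)=\rho^{1/2},
\end{equation}
with the coefficients evaluated at $\theta(s)$. A solution is a process which is adapted to all the noises, is c\`adl\`ag in $L_2(H,H_-)$, satisfies \eqref{eq:lift} in that space, and has $\sup_s\EE\|N^{1/2}X(s)\|_2^2<\infty$. The unnormalized filter is the optional projection
\[
\varrho(s)=\EE[X(s)X(s)^*\,|\,\mathcal Y_s].
\]
For $\rho\in\cS$, the physical law of the observations has density $\Tr\varrho(T)$, and $\varrho/\Tr\varrho$ is the conditional state in \eqref{eq:belavkin}. By the homogeneity convention, the expected cost and the upper value function are
\begin{equation}\label{eq:value}
J(t,\rho;\theta(\cdot))=\EE_t\Big[\int_t^Tf^{\theta(s)}(\varrho(s))\dd s+g(\varrho(T))\Big],\qquad V(t,\rho)=\esssup_{\mathbf b}\essinf_{a(\cdot)}J(t,\rho;a,\mathbf b(a)).
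\end{equation}
The lower value is defined by giving the strategy to the minimizer instead.

\subsection{The Finite Level Problem}
Let $X^n$ solve \eqref{eq:lift} with $G$, $L_j$, $\rho^{1/2}$ replaced by $P_nG$, $P_nL_j$, $P_n\rho^{1/2}$. This is a linear equation with bounded coefficients in $L_2(H,H_n)$. Put $\varrho^n(s)=\EE[X^n(s)X^n(s)^*|\mathcal Y_s]\in\cC^n$. We apply It\^o's formula and condition on $\mathcal Y_s$, which removes the integrals with respect to the unobserved noises. This gives
\begin{equation}\label{eq:finite}
\dd\varrho^n=\big(F^n(\varrho^n)+|I_c|\varrho^n\big)\dd s+\sum_{j\in I_d}\Sigma^n_j(\varrho^n)\dd W_j+\sum_{j\in I_c}\big(Q^n_j(\varrho^n(s-))-\varrho^n(s-)\big)\dd\Pi_j
\end{equation}
and $\varrho^n(t)=P_n\rho P_n$, where $F^n=P_nFP_n$, $\Sigma_j^n=P_n\Sigma_jP_n$ and $Q_j^n=P_nQ_jP_n$. We define $V_n$ on $[0,T]\times\cC^n$ by \eqref{eq:value} with $\varrho^n$ in place of $\varrho$.

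\section{Assumptions and Preliminaries}\label{sec:ass}

The next three assumptions are in force in Sections \ref{sec:ass}--\ref{sec:comp}.

\begin{assumption}\label{ass:growth}
The maps $\theta\mapsto\mathsf H^\theta\in L(H_+,H_-)$ and $\theta\mapsto L_j^\theta\in L(H_+,H)$ are norm continuous, and each $\mathsf H^\theta$ is symmetric. For $j\in I_c$ the operators $L_j^\theta:H_+\to H$ are compact.
\end{assumption}

Thus $G^\theta\in L(H_+,H_-)$. For $\rho\in\cC$, the expressions in \eqref{eq:coeff} are defined by writing $\rho=N^{-1/2}\hat\rho N^{-1/2}$. The operators $Q_j(\rho)$, $\Sigma_j(\rho)$ and $N^{-1/2}F(\rho)N^{-1/2}$ then belong to $\cT$ and are bounded linear functions of $\hat\rho$. The Lindblad generator is the quadratic form
\[
\cL^\theta(A)[x]=2\Rea\langle Ax,G^\theta x\rangle+\sum_j\|A^{1/2}L_j^\theta x\|^2 .
\]
We use it for $0\le A\in S_n$ and $x\in H_+$, and also for $A=N$ and $x\in\bigcup_nH_n$. For $Z\in L_2(\mathcal K,H_+)$ we write $\cL^\theta(A)[Z]$ for the sum of $\cL^\theta(A)[Z\xi_k]$ over an orthonormal basis $(\xi_k)$ of $\mathcal K$.

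\begin{assumption}[Lyapunov condition]\label{ass:lyap}
There is $c_0\ge0$ such that $\cL^\theta(N)[x]\le c_0\|x\|_+^2$ for all $\theta\in\Theta$ and $x\in\bigcup_nH_n$.
\end{assumption}

\begin{assumption}\label{ass:cost}
For every $R$, the cost $f$ is continuous on $\cS_R\times\Theta$ and $g$ is continuous on $\cS_R$. For every $\delta>0$ there is $C_\delta$ such that $|f^\theta|+|g|\le C_\delta+\delta E$ on $\cS\times\Theta$.
\end{assumption}

\subsection{Properties of the Coefficients}

\begin{lemma}\label{lem:cont}
\begin{enumerate}[label=(\roman*)]
\item The maps $F^n$, $\Sigma_j^n$, $\Tr\Sigma_j$, $r$, $f$, $g$, and the maps $Q_j$ with $j\in I_c$, are continuous on $\cC_R\times\Theta$.
\item If $\rho_k\to\rho$ in $\cC$ and $E(\rho_k)\to E(\rho)$, then $\hat\rho_k\to\hat\rho$ in $\cT$.
\item For every $\delta>0$ there is $C_\delta$ such that, for all $\rho,\sigma\in\cC$ and $\theta\in\Theta$,
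\[
|f^\theta(\rho)-f^\theta(\sigma)|+|g(\rho)-g(\sigma)|\le C_\delta\|\rho-\sigma\|_1+\delta\big(E(\rho)+E(\sigma)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_k\to\rho$ in $\cC_R$. Then $\hat\rho_k$ is bounded in $\cT$ and converges entrywise to $\hat\rho$. Hence $B\hat\rho_kB'\to B\hat\rho B'$ in trace norm and $\Tr B\hat\rho_k\to\Tr B\hat\rho$ for all compact $B,B'$. This proves (i) for the coefficients. The costs are continuous at $\rho\ne0$ by Assumption \ref{ass:cost}. They are continuous at $0$ because they are bounded by $C_\delta\Tr\rho+\delta R$ for every $\delta$.

In (ii) we have $\Tr(\one-P_n)\hat\rho_k\to\Tr(\one-P_n)\hat\rho$ for every $n$, so the claim follows from \eqref{eq:gentle}. In (iii) we may assume by homogeneity that $E(\rho)+E(\sigma)=1$. The claim then follows from uniform continuity on $\cC_1\times\Theta$.
\end{proof}

\subsection{Cutoffs}
We call $A\in S_n$ an \emph{$\omega$-cutoff} if
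\[
0\le A\le\one,\qquad \one-A\le\omega N,\qquad |\cL^\theta(A)[x]|\le\omega\|x\|_+^2\quad\text{for all }\theta\in\Theta,\ x\in H_+ .
\]
Let $\omega_n$ be the least $\omega$ for which $S_n$ contains an $\omega$-cutoff. It exists by compactness, since $A=0$ is a $1$-cutoff.

\begin{lemma}\label{lem:cutoff}
We have $\omega_n\downarrow0$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the closed unit ball of $H_+$ with its weak topology. The functions $(\theta,x)\mapsto\cL^\theta(P_k)[x]$ are uniformly bounded on the compact space $\Theta\times\mathcal B$. They are continuous because $P_k$ has finite rank. As $k\to\infty$ they converge pointwise to $2\Rea\langle x,G^\theta x\rangle+\sum_j\|L_j^\theta x\|^2=0$. By dominated convergence they tend weakly to $0$ in $C(\Theta\times\mathcal B)$.

Given $\omega>0$ and $k_0$, Mazur's lemma now provides a convex combination $A$ of the $P_k$, $k\ge k_0$, such that $|\cL^\theta(A)[x]|\le\omega$ on $\Theta\times\mathcal B$. If $k_0$ is large, then also $\one-A\le\one-P_{k_0}\le\omega N$.
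\end{proof}

\subsection{Viscosity Solutions}
Let $\mathcal U$ be the class of functions $u:(0,T]\times\cS\to\R$ which are upper semicontinuous on every $(0,T]\times\cS_R$ and for which $u-\delta E$ is bounded above for every $\delta>0$. A \emph{weight} is a strictly positive function $h\in C^2((0,T])$. For $u\in\mathcal U$ we put
\[
u_h(t,\rho)=u(t,\rho)-h(t)E(\rho)\quad\text{if }\rho\in\cC,\qquad u_h(t,\rho)=-\infty\quad\text{if }\rho\in\cT_+\setminus\cC .
\]
On every time interval on which $h$ is bounded away from zero, there is $C_0$ such that
\begin{equation}\label{eq:coercive}
u_h(t,\rho)\le C_0\Tr\rho-\tfrac12h(t)E(\rho).
\end{equation}
The function $u_h$ is upper semicontinuous on $(0,T]\times\cT_+$. Indeed, \eqref{eq:coercive} takes care of sequences which tend to $0$ or whose energy tends to infinity. Along sequences of bounded energy with a nonzero limit we use the semicontinuity of $u$ and of $E$.

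A \emph{cylindrical function} is a function $\varphi(t,\rho)=\phi(t,P_n\rho P_n)$ with $\phi\in C^2(\R\times S_n)$ for some $n$. For such $\varphi$, the term $\cA^\theta\varphi$ is defined on $\cS$.

\begin{definition}\label{def:visc}
A function $u\in\mathcal U$ is a viscosity subsolution of \eqref{eq:HJB} if $u(T,\cdot)\le g$ and the following holds. Whenever $h$ is a weight, $\varphi$ is cylindrical, and $u_h-\varphi$ has a local maximum on $(0,T)\times\cS$ at $(t,\rho)$, we have at that point
\begin{equation}\label{eq:sub}
\partial_t\varphi+(h'+c_0h)E+\inf_a\sup_b\big\{\cA^\theta\varphi+\cI^\theta u_h+f^\theta\big\}\ge0 .
\end{equation}
A function $v$ is a viscosity supersolution if $-v$ satisfies the same conditions with $f$, $g$, $\inf_a\sup_b$ replaced by $-f$, $-g$, $\sup_a\inf_b$. A viscosity solution is a function which is both.
\end{definition}

Formally, \eqref{eq:sub} is the usual inequality for the test function $\varphi+hE$, with $(\cA^\theta+\cI^\theta)E$ replaced by its upper bound $c_0E$.

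We shall pass to the limit in such inequalities by the following consequence of the compactness of $\Theta$. Let $\Xi_k,\Xi:\Theta\to[-\infty,\infty)$, and suppose that $\limsup\Xi_k(\theta_k)\le\Xi(\theta)$ whenever $\theta_k\to\theta$. Then
\begin{equation}\label{eq:limsup}
\limsup_k\ \inf_a\sup_b\Xi_k\le\inf_a\sup_b\Xi,\qquad \limsup_k\ \sup_a\inf_b\Xi_k\le\sup_a\inf_b\Xi .
\end{equation}

\section{Convergence of the Value Functions}

\subsection{Estimates for the Lifted Equation}

\begin{prop}\label{prop:filter}
Equation \eqref{eq:lift} has a unique solution, and $\Tr\varrho$ is a martingale. There is a constant $C$, depending only on $c_0$ and $T$, such that for all controls, $n\ge1$ and $s\in[t,T]$,
\begin{equation}\label{eq:filter}
\EE_t\big[E(\varrho(s))+E(\varrho^n(s))\big]\le CE(\rho),\qquad \EE_t\|\varrho(s)-\varrho^n(s)\|_1\le C\big(\omega_nE(\rho)\Tr\rho\big)^{1/2}.
\end{equation}
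\end{prop}

\begin{proof}
Let $0\le A\in S_n$ and $K=A^{1/2}$. Let $Z$ be a linear combination of solutions of \eqref{eq:lift} and of processes $X^m$ with $m\ge n$. Since $KP_m=K$, the differential of $KZ$ is obtained by applying $K$ to the right-hand side of \eqref{eq:lift}, with $Z$ in place of $X$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\EE_t\|KZ(s)\|_2^2=\|KZ(t)\|_2^2+\EE_t\int_t^s\cL^{\theta(s')}(A)[Z(s')]\dd s' .
\end{equation}
On $H_n$ we have $\cL^\theta(P_n)\le0$ and $\cL^\theta(NP_n)\le\cL^\theta(N)$. Hence $\|X^n\|_2^2$ is a supermartingale, and Gr\"onwall's inequality yields
\[
\EE_t\|N^{1/2}X^n(s)\|_2^2\le e^{c_0T}E(\rho).
\]
Now let $A\in S_n$ be an $\omega_n$-cutoff and let $Z=X^m-X^n$ with $m\ge n$. Then $KZ(t)=0$, so \eqref{eq:ito} gives
\begin{equation}\label{eq:cauchy}
\EE_t\|Z(s)\|_2^2\le\EE_t\|KZ(s)\|_2^2+\omega_n\EE_t\|N^{1/2}Z(s)\|_2^2\le4(1+T)e^{c_0T}\omega_nE(\rho).
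\end{equation}
By Lemma \ref{lem:cutoff}, $X^n$ converges in mean square to a process $X$, uniformly in $s$. By Fatou's lemma $X$ satisfies the same energy bound. Moreover $X^n\to X$ weakly in the space of square integrable $L_2(H,H_+)$-valued processes. All integrals in \eqref{eq:lift} are bounded linear maps of their integrands, so they pass to the weak limit. Thus a version of $X$ is a solution. The argument for \eqref{eq:cauchy}, applied to the difference of two solutions, proves uniqueness.

The process $\|X\|_2^2$ is a supermartingale, being an $L^1$ limit of supermartingales. Applying \eqref{eq:ito} to $X$ with $\omega_n$-cutoffs and letting $n\to\infty$, we see that its mean is constant. So it is a martingale, and so is its projection $\Tr\varrho$. Finally, \eqref{eq:filter} follows from the energy bounds, from \eqref{eq:cauchy} with $m\to\infty$, and from \eqref{eq:XY}.
\end{proof}

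\subsection{Convergence of $V_n$}

\begin{lemma}\label{lem:finite}
The function $V_n$ is deterministic, continuous and homogeneous in $\rho$. Let $(t,\rho)\in(0,T)\times\cS^n$. Let $\psi$ be of class $C^2$ near $(t,\rho)$ in $\R\times S_n$ and homogeneous in the second variable. If $V_n-\psi$ has a local maximum equal to $0$ at $(t,\rho)$, relative to $(0,T)\times\cC^n$, then $\inf_a\sup_b\Xi\ge0$, where
\[
\Xi(\theta)=\partial_t\psi+D\psi[F^n(\rho)]+\frac12\sum_{j\in I_d}D^2\psi[\Sigma^n_j(\rho)]^2+\sum_{j\in I_c}V_n(t,Q_j^n(\rho))+f^\theta(\rho).
\]
At a local minimum equal to $0$ we have $\inf_a\sup_b\Xi\le0$.
\end{lemma}

\begin{proof}
Suppose first that the costs are Lipschitz on $\cS^n$, uniformly in $\theta$. They are then Lipschitz on $\cC^n$, and we extend them to $S_n$ by composing with the nearest point projection onto $\cC^n$. Theorem \ref{th:BHL} applies to \eqref{eq:finite}. It shows that $V_n$ is deterministic and continuous and satisfies the dynamic programming principle. General costs are uniform limits of Lipschitz ones on $\cS^n\times\Theta$. Since $\EE_t\Tr\varrho^n(s)\le\Tr\rho$, these three properties pass to the limit. Homogeneity follows from the linearity of \eqref{eq:finite}.

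The inequalities follow by the usual short time expansion. A relative extremum is sufficient because $\varrho^n$ stays in $\cC^n$. On $[t,t+\tau]$ we distinguish three events.
\begin{itemize}
\item There are two or more jumps, or $\varrho^n$ leaves a fixed neighborhood of $\rho$ before the first jump. By the moment bounds for linear equations, this contributes $o(\tau)$ to the expectation of $V_n(t+\tau,\varrho^n(t+\tau))$.
\item There is a single jump, of $\Pi_j$ at time $s$. Then $V_n(t+\tau,\varrho^n(t+\tau))$ equals $V_n(t,Q_j^{n,\theta(s)}(\rho))$, up to an error which contributes $o(\tau)$.
\item There is no jump. Here we use $V_n\le\psi$ and It\^o's formula. The loss of probability at rate $|I_c|$ cancels the drift $|I_c|\varrho^n$, because $D\psi[\rho]=\psi$.
\end{itemize}
Therefore, uniformly over the controls,
\[
\EE_t\Big[\int_t^{t+\tau}f^{\theta(s)}(\varrho^n(s))\dd s+V_n(t+\tau,\varrho^n(t+\tau))\Big]-V_n(t,\rho)\le\EE_t\int_t^{t+\tau}\Xi(\theta(s))\dd s+o(\tau).
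\]
Apply $\esssup_{\mathbf b}\essinf_a$. The left-hand side becomes $0$. The integral on the right becomes $\tau\inf_a\sup_b\Xi$, as one sees by using a constant control $a$ and a Borel selection of maximizers $b(a)$. Dividing by $\tau$ and letting $\tau\to0$ proves the claim. At a minimum the inequality is reversed.
\end{proof}

\begin{theorem}\label{th:conv}
There are numbers $\eps_n\to0$ such that
\begin{equation}\label{eq:conv}
|V(t,\rho)-V_n(t,P_n\rho P_n)|\le\eps_nE(\rho),\qquad(t,\rho)\in[0,T]\times\cC .
\end{equation}
The function $V$ is deterministic, and $\pm V\in\mathcal U$. If $f^\theta$ and $g$ are Lipschitz on $\cS$, uniformly in $\theta$, then for $\rho\in\cS$ the left-hand side of \eqref{eq:conv} is at most $C(\omega_nE(\rho))^{1/2}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cont}(iii) and \eqref{eq:filter}, the two costs of any given control differ by at most $C(C_\delta\omega_n^{1/2}+\delta)E(\rho)$, for every $\delta>0$. This proves \eqref{eq:conv}. Lipschitz costs have Lipschitz homogeneous extensions, so \eqref{eq:filter} also gives the last assertion.

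By \eqref{eq:conv}, $V$ is deterministic and continuous on each compact set $[0,T]\times\cC_R$, and $V(t,0)=0$. For $\rho\in\cS$, the operator $\rho/E(\rho)$ lies in $\cC_1$ and has norm $1/E(\rho)$. Hence $V(t,\rho)/E(\rho)\to0$ uniformly as $E(\rho)\to\infty$, and $\pm V\in\mathcal U$.
\end{proof}

\begin{theorem}\label{th:exist}
The function $V$ is a viscosity solution of \eqref{eq:HJB}.
\end{theorem}

\begin{proof}
Clearly $V(T,\cdot)=g$. We prove the subsolution inequality. The same proof applies to $-V$, with the second half of Lemma \ref{lem:finite}.

Let $(t_0,\rho_0)$ maximize $V_h-\varphi$ on a closed neighborhood $\mathcal N\subset[t_1,t_2]\times\cS$, where $0<t_1<t_0<t_2<T$. We add to $\varphi$ the function
\[
(t-t_0)^4+\|N^{-1/2}(\rho-\rho_0)N^{-1/2}\|_2^4 .
\]
This makes the maximum point unique and does not change the first two derivatives there. The new $\varphi$ is a $C^2$ function of $t$ and of the Hilbert--Schmidt operator $N^{-1/2}\rho N^{-1/2}$.

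\textbf{Step 1.} Put $w_n=V_n-hE$ on $[t_1,t_2]\times\cC^n$. For each $\gamma\in(0,1)$, \eqref{eq:conv} gives $w_n\le V_{\gamma h}$ for large $n$. Since $V_{\gamma h}$ is upper semicontinuous, letting $\gamma\to1$ we get
\begin{equation}\label{eq:relaxed}
\limsup_nw_n(s_n,\sigma_n)\le V_h(s,\sigma)\qquad\text{if }\sigma_n\in\cC^n\text{ and }(s_n,\sigma_n)\to(s,\sigma).
\end{equation}
Let $(t_n,\rho_n)$ maximize $w_n-\varphi$ on $\mathcal N\cap([t_1,t_2]\times\cS^n)$. Comparison with the point $(t_0,P_n\rho_0P_n/\Tr P_n\rho_0)$ shows that the lower limit of the maxima is at least $(V_h-\varphi)(t_0,\rho_0)$. Thus $E(\rho_n)$ is bounded, by \eqref{eq:coercive}. Compactness, \eqref{eq:relaxed} and the uniqueness of the maximum point give
\[
(t_n,\rho_n)\to(t_0,\rho_0),\qquad w_n(t_n,\rho_n)\to V_h(t_0,\rho_0).
\]
By Theorem \ref{th:conv} we also have $V_n(t_n,\rho_n)\to V(t_0,\rho_0)$. Hence $E(\rho_n)\to E(\rho_0)$, and $\hat\rho_n\to\hat\rho_0$ in $\cT$ by Lemma \ref{lem:cont}(ii).

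\textbf{Step 2.} Add a constant to $\varphi$ so that $\varphi=w_n$ at $(t_n,\rho_n)$. We apply Lemma \ref{lem:finite} to
\[
\psi(t,\rho)=(\Tr\rho)\,\varphi(t,\rho/\Tr\rho)+h(t)\Tr(N\rho).
\]
Assumption \ref{ass:lyap} gives
\[
\Tr N\Big(F^n(\rho_n)+\sum_{j\in I_c}Q_j^n(\rho_n)\Big)=\cL^\theta(NP_n)[\rho_n^{1/2}]\le c_0E(\rho_n).
\]
Put $r_n=-\Tr F^n(\rho_n)=r(\rho_n)+\sum_{j\notin I_c}\Tr(\one-P_n)Q_j(\rho_n)$. With all coefficients and derivatives evaluated at $(t_n,\rho_n)$, we obtain
\begin{multline*}
0\le\partial_t\varphi+(h'+c_0h)E(\rho_n)+\inf_a\sup_b\Big\{D\varphi[F^n+r_n\rho_n]+\frac12\sum_{j\in I_d}D^2\varphi[\Sigma_j^n-\rho_n\Tr\Sigma_j^n]^2\\
+\sum_{j\in I_c}w_n(t_n,Q^n_j)-r_nw_n(t_n,\rho_n)+f^\theta\Big\}.
\end{multline*}
Since $\hat\rho_n\to\hat\rho_0$, the operators $Q_j^n(\rho_n)$, $\Sigma_j^n(\rho_n)$ and $N^{-1/2}F^n(\rho_n)N^{-1/2}$ converge in $\cT$, uniformly in $\theta$, to $Q_j(\rho_0)$, $\Sigma_j(\rho_0)$ and $N^{-1/2}F(\rho_0)N^{-1/2}$. Likewise $r_n\to r(\rho_0)$. Now \eqref{eq:relaxed} and \eqref{eq:limsup} give \eqref{eq:sub}.
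\end{proof}

\section{The Comparison Principle}\label{sec:comp}

\subsection{A Regularized Bures Distance}

\begin{prop}\label{prop:key}
For every $\omega\in(0,1]$ there are $n$ and a continuous, jointly homogeneous function $\Psi:\cT_+\times\cT_+\to[0,\infty)$ with the following properties. It vanishes on the diagonal and depends only on $(P_n\rho P_n,P_n\sigma P_n)$. Moreover, for $\rho,\sigma\in\cC$ and $e=E(\rho)+E(\sigma)$:
\begin{enumerate}[label=(\roman*)]
\item If $\Tr\rho+\Tr\sigma=1$, then $\|\rho-\sigma\|_1\le2\Psi(\rho,\sigma)^{1/2}+3(\omega e)^{1/2}$.
\item If $\Tr\rho>\omega E(\rho)$ and $\Tr\sigma>\omega E(\sigma)$, then $\Psi$ extends smoothly to a neighborhood of $(P_n\rho P_n,P_n\sigma P_n)$ in $S_n\times S_n$. Its derivatives at this point satisfy, for every $\theta$,
\begin{equation}\label{eq:key}
D\Psi[F^n(\rho),F^n(\sigma)]+\frac12\sum_{j\in I_d}D^2\Psi\big[(\Sigma^n_j(\rho),\Sigma^n_j(\sigma))\big]^2+\sum_{j\in I_c}\Psi(Q_j(\rho),Q_j(\sigma))\le3\omega e .
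\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Construction.} Let $A\in S_n$ be an $\omega$-cutoff and $K=A^{1/2}$. The number $\eta\in(0,\omega]$ will be fixed at the end. Put
\[
\mathcal R(\rho)=K\rho K+\frac\eta n\Tr(K\rho K)P_n,\qquad\Psi(\rho,\sigma)=\beta(\mathcal R(\rho),\mathcal R(\sigma)),
\]
where $\beta$ is the squared Bures distance of Theorem \ref{th:uhl}. The function $\Psi$ is continuous, homogeneous and subadditive, and it vanishes on the diagonal. If $\Tr\rho>\omega E(\rho)$, then $\Tr(K\rho K)>0$, so $\mathcal R(\rho)$ is positive definite on $H_n$. This proves the smoothness in (ii).

Under the hypothesis of (i) we have $e\ge1$. By \eqref{eq:gentle} and the Cauchy--Schwarz inequality,
\[
\|\rho-\mathcal R(\rho)\|_1+\|\sigma-\mathcal R(\sigma)\|_1\le2(\omega e)^{1/2}+\eta\le3(\omega e)^{1/2}.
\]
By \eqref{eq:XY} and Theorem \ref{th:uhl}, $\|\mathcal R(\rho)-\mathcal R(\sigma)\|_1^2\le2(1+\eta)\Psi(\rho,\sigma)$. This proves (i).

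\textbf{Step 2: A quadratic form which touches the lift of $\Psi$ from above.} Let $\mathcal X=L_2(H,H_n)$ and $\mathcal K=H\oplus H_n\oplus H_n\oplus\cdots$. For $x\in\mathcal X$, let $x_1,x_2,\ldots\in\mathbb C$ be its coordinates in a fixed orthonormal basis of $\mathcal X$. Define two linear isometries from $\mathcal X$ to $L_2(\mathcal K,H_n)$ by the block rows
\[
\iota x=[\,x,\,0,\,0,\dots],\qquad\iota'x=n^{-1/2}[\,0,\,x_1P_n,\,x_2P_n,\dots].
\]
The map $\iota_\eta=\iota+\sqrt\eta\,\iota'$ satisfies
\[
(\iota_\eta x)(\iota_\eta x)^*=xx^*+\frac\eta n\Tr(xx^*)P_n .
\]
Let $\rho,\sigma$ be as in (ii), and put $X=\rho^{1/2}$ and $Y=\sigma^{1/2}$. By Theorem \ref{th:uhl} there is a unitary $U$ on $\mathcal K$ such that the linear map
\[
\Delta(X',Y')=\iota_\eta(KX')-\iota_\eta(KY')\,U,\qquad X',Y'\in L_2(H,H_-),
\]
satisfies
\begin{equation}\label{eq:touch}
\Psi(X'X'^*,Y'Y'^*)\le\|\Delta(X',Y')\|_2^2,\qquad\text{with equality at }(X',Y')=(X,Y).
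\end{equation}
Both sides depend only on $KX'$ and $KY'$, so they make sense for operators with values in $H_-$.

\textbf{Step 3: Differentiation.} For $B\in\{\one,G,L_j\}$ put $\Delta_B=\Delta(BX,BY)$. We insert $(X',Y')=(X+\tau BX,Y+\tau BY)$, $\tau\in\R$, in \eqref{eq:touch}. The difference of the two sides is smooth in $\tau$ near $0$ and has a minimum at $0$. For $B=G$, the coefficients of $\tau$ give
\[
D\Psi\big[P_n(G\rho+\rho G^*)P_n,\,P_n(G\sigma+\sigma G^*)P_n\big]=2\Rea\langle\Delta_\one,\Delta_G\rangle .
\]
For $B=L_j$ we have $X'X'^*=\rho+\tau\Sigma_j(\rho)+\tau^2Q_j(\rho)$, and the coefficients of $\tau^2$ give
\[
D\Psi[Q^n_j(\rho),Q^n_j(\sigma)]+\tfrac12D^2\Psi\big[(\Sigma^n_j(\rho),\Sigma^n_j(\sigma))\big]^2\le\|\Delta_{L_j}\|_2^2 .
\]
We use this for $j\in I_d$. For the other channels we use
\[
D\Psi[Q^n_j(\rho),Q^n_j(\sigma)]\le\Psi(Q_j(\rho),Q_j(\sigma))\le\|\Delta_{L_j}\|_2^2 .
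\]
Here the first inequality holds because $\Psi$ is subadditive and homogeneous, and the second one is \eqref{eq:touch}. Adding up, we find that the left-hand side of \eqref{eq:key} is at most
\begin{equation}\label{eq:sum}
2\Rea\langle\Delta_\one,\Delta_G\rangle+\sum_j\|\Delta_{L_j}\|_2^2 .
\end{equation}

\textbf{Step 4: Cancellation.} Let $Z=[X,0,\dots]-[Y,0,\dots]U\in L_2(\mathcal K,H_+)$, so that $\|N^{1/2}Z\|_2^2\le2e$. The operators $KB$ act on the left and $U$ acts on the right. Hence $\iota(KBX)-\iota(KBY)U=KBZ$. The operators $KB:H_+\to H$ are bounded, uniformly in $\theta$. Consequently
\[
\|KBZ\|_2\le C_Ae^{1/2},\qquad\|\Delta_B-KBZ\|_2\le C_A(\eta e)^{1/2},
\]
where $C_A$ does not depend on $\eta$, $\theta$, $\rho$ or $\sigma$. With another constant $C_A'$ of this kind, \eqref{eq:sum} is therefore at most
\[
2\Rea\langle KZ,KGZ\rangle+\sum_j\|KL_jZ\|_2^2+C_A'\sqrt\eta\,e=\cL^\theta(A)[Z]+C_A'\sqrt\eta\,e\le(2\omega+C_A'\sqrt\eta)\,e .
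\]
We choose $\eta$ so that $C_A'\sqrt\eta\le\omega$.
\end{proof}

\subsection{Projection of Subsolutions}
Fix $n$ and set
\[
\pi\rho=(P_n\rho P_n,\Tr\rho)\in S_n\times\R,\qquad\mathbf F(\rho)=(F^n(\rho),-r(\rho)).
\]
The set $\mathcal O=\pi(\cC)=\{(B,m):B\ge0,\ \Tr B\le m\}$ is a closed cone. Superjets are taken relative to $(0,T)\times\mathcal O$, in all the variables including time, as in \cite{CIL}.

\begin{lemma}\label{lem:proj}
Let $u$ be a viscosity subsolution, let $h$ be a weight, and let
\[
\mathcal W(t,z)=\sup\{u_h(t,\rho):\rho\in\cC,\ \pi\rho=z\}.
\]
Then $\mathcal W$ is finite and upper semicontinuous on $(0,T)\times\mathcal O$. Let $z\ne0$ and $((q,p),\mathbf M)\in\bar J^{2,+}\mathcal W(t,z)$, and let $M$ be the block of $\mathbf M$ which corresponds to $z$. Then there is $\rho\in\cC$ such that $\pi\rho=z$, $u_h(t,\rho)=\mathcal W(t,z)$ and
\begin{multline}\label{eq:proj}
q+(h'+c_0h)(t)E(\rho)+\inf_a\sup_b\Big\{p[\mathbf F(\rho)]+\frac12\sum_{j\in I_d}M[\pi\Sigma_j(\rho)]^2\\
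+\sum_{j\in I_c}u_h(t,Q_j(\rho))+f^\theta(\rho)\Big\}\ge0 .
\end{multline}
If $v$ is a viscosity supersolution, the same holds for $-v$, with $-f$ and $\sup_a\inf_b$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive} and the compactness of $\cC_R$, the supremum is attained. Suppose that $(t_k,z_k)\to(t,z)$ and that $\mathcal W(t_k,z_k)$ has a limit $l>-\infty$. The corresponding maximizers have bounded energy. So a subsequence converges to some $\rho$ with $\pi\rho=z$ and $u_h(t,\rho)\ge l$. This proves upper semicontinuity. It also shows that $\rho$ is a maximizer if $l=\mathcal W(t,z)$.

We will prove \eqref{eq:proj} for elements of $J^{2,+}\mathcal W$ and every maximizer. This is enough. Indeed, along the subsequence above we have $u_h(t_k,\rho_k)\to u_h(t,\rho)$. Since $u$ and $-E$ are both upper semicontinuous there, $E(\rho_k)\to E(\rho)$. So \eqref{eq:proj} passes to the closure of the superjet by Lemma \ref{lem:cont}(i) and \eqref{eq:limsup}.

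Let then $((q,p),\mathbf M)\in J^{2,+}\mathcal W(t,z)$, and let $\rho$ be a maximizer, with trace $m>0$. The function $\mathcal W$ is homogeneous in $z$. Replacing $(z,\rho,q,p,M)$ by $(z/m,\rho/m,q/m,p,mM)$ divides \eqref{eq:proj} by $m$, so we may assume that $m=1$. Testing the superjet along the ray through $z$ gives $p[z]=\mathcal W(t,z)$ and $M[z]^2\ge0$.

Let $\gamma>0$ and $M'=M+\gamma\,\mathrm{Id}$. There is $C$ such that, for $(s,y)\in(0,T)\times\mathcal O$ near $(t,z)$,
\[
\mathcal W(s,y)\le p[y]+q(s-t)+C(s-t)^2+\tfrac12M'[y-z]^2 .
\]
Put $\ell(y)=M'[z,y]/M'[z]^2$, so that $\ell(z)=1$. We apply the last inequality at $y/\ell(y)$ and multiply by $\ell(y)$. Near $(t,z)$ this gives
\[
\mathcal W(s,y)\le\phi(s,y):=p[y]+\ell(y)\big(q(s-t)+C(s-t)^2\big)+\frac{M'[y-\ell(y)z]^2}{2\ell(y)} .
\]
At $(t,z)$ we have $\phi=\mathcal W$, $\partial_s\phi=q$, $D\phi=p$ and
\[
D^2\phi[y]^2=M'[y-\ell(y)z]^2=M'[y]^2-\ell(y)^2M'[z]^2\le M'[y]^2 .
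\]
Moreover $D^2\phi[y]^2$ does not change when a multiple of $z$ is added to $y$.

Let $\varphi$ be a cylindrical function which equals $\phi(s,(P_n\sigma P_n,1))$ for $(s,\sigma)$ near $(t,\rho)$. Then $u_h-\varphi$ has a local maximum on $(0,T)\times\cS$ at $(t,\rho)$. At this point
\begin{align*}
\cA^\theta\varphi&=p[\mathbf F(\rho)+r(\rho)z]+\frac12\sum_{j\in I_d}D^2\phi\big[\pi\Sigma_j(\rho)-z\Tr\Sigma_j(\rho)\big]^2\\
&\le p[\mathbf F(\rho)]+r(\rho)u_h(t,\rho)+\frac12\sum_{j\in I_d}M'[\pi\Sigma_j(\rho)]^2 .
\end{align*}
The term $r(\rho)u_h(t,\rho)$ cancels the last term of $\cI^\theta u_h$. Thus \eqref{eq:sub} gives \eqref{eq:proj} with $M'$ in place of $M$, and we let $\gamma\to0$. The proof for $-v$ is identical.
\end{proof}

\subsection{Comparison and Uniqueness}

\begin{theorem}\label{th:comp}
Let Assumptions \ref{ass:growth}--\ref{ass:cost} hold. If $u$ is a viscosity subsolution and $v$ is a viscosity supersolution of \eqref{eq:HJB}, then $u\le v$ on $(0,T]\times\cS$.
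\end{theorem}

\begin{proof}
Suppose that $u(t_0,\rho_0)>v(t_0,\rho_0)$. For $\delta>0$ let
\[
h(t)=\delta\,\frac Tt\,e^{(c_0+1)(T-t)},\qquad\text{so that}\quad h\ge\delta,\quad h'+c_0h\le-\delta .
\]
Put $w_1=u_h$ and $w_2=(-v)_h$. We fix $\delta$ so small that $\kappa_0=\frac12(w_1+w_2)(t_0,\rho_0)>0$. Both functions satisfy \eqref{eq:coercive} on $(0,T]$ with some $C_0$.

\textbf{Step 1: Doubling the variables.} For $\eps\in(0,1)$, let $\Psi$ and $n$ be given by Proposition \ref{prop:key} with $\omega=\eps^2$. For $t,s\in(0,T]$ and $\rho,\sigma\in\cT_+$ with $\Tr\rho+\Tr\sigma=1$, set
\[
\Phi_\eps(t,\rho,s,\sigma)=w_1(t,\rho)+w_2(s,\sigma)-\frac{\Psi(\rho,\sigma)+(t-s)^2}\eps .
\]
This function is upper semicontinuous, and it equals $\kappa_0$ at $(t_0,\rho_0/2,t_0,\rho_0/2)$. Wherever $\Phi_\eps\ge0$, we have
\[
\tfrac12h(t)E(\rho)+\tfrac12h(s)E(\sigma)+\frac{\Psi(\rho,\sigma)+(t-s)^2}\eps\le C_0 .
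\]
Put $R=2C_0/\delta$. By Proposition \ref{prop:key}(i), all such points satisfy
\begin{equation}\label{eq:close}
E(\rho)+E(\sigma)\le R,\qquad\min\{h(t),h(s)\}\le2C_0,\qquad|t-s|+\|\rho-\sigma\|_1\le C\sqrt\eps .
\end{equation}
Here and below, $C$ does not depend on $\eps$. For small $\eps$ these points lie in a fixed compact set on which $t$ and $s$ are bounded away from $0$. Hence $\Phi_\eps$ attains its maximum $\kappa\ge\kappa_0$.

For small $\eps$, every maximum point has $t,s<T$. Otherwise a sequence of maximum points with $\eps\to0$ would converge to a point $(T,\bar\rho,T,\bar\rho)$. We would get $\kappa_0\le(w_1+w_2)(T,\bar\rho)\le0$, which is false. By \eqref{eq:close}, the traces of $\rho$ and $\sigma$ are close to $\frac12$. So for small $\eps$ every maximum point also satisfies the hypothesis of Proposition \ref{prop:key}(ii).

\textbf{Step 2: Reduction to finite dimensions.} For $z=(B,m)$ and $z'=(B',m')$ put
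\[
\phi(t,z,s,z')=\frac1\eps\Psi(B,B')+\Big(\kappa+\frac{(t-s)^2}\eps\Big)(m+m').
\]
By homogeneity,
\begin{equation}\label{eq:global}
w_1(t,\rho)+w_2(s,\sigma)\le\phi(t,\pi\rho,s,\pi\sigma)\qquad\text{for all }\rho,\sigma\in\cT_+,
\end{equation}
with equality at the maximum points of $\Phi_\eps$. Let $\mathcal W_1,\mathcal W_2$ be the projections of $w_1,w_2$ from Lemma \ref{lem:proj}. Then $\mathcal W_1+\mathcal W_2-\phi$ attains its maximum $0$ at the projection $(t,z,s,z')$ of a maximum point of $\Phi_\eps$, and $\phi$ is smooth near this point.

By Theorem \ref{th:CI} there are $((q_1,p_1),\mathbf M_1)\in\bar J^{2,+}\mathcal W_1(t,z)$ and $((q_2,p_2),\mathbf M_2)\in\bar J^{2,+}\mathcal W_2(s,z')$ such that
\[
(q_1,p_1,q_2,p_2)=D\phi,\qquad\begin{pmatrix}\mathbf M_1&0\\0&\mathbf M_2\end{pmatrix}\le D^2\phi+\eps\,\mathrm{Id}.
\]
In particular $q_1+q_2=0$. Lemma \ref{lem:proj} supplies $\rho$ and $\sigma$ at which the two inequalities \eqref{eq:proj} hold. The point $(t,\rho,s,\sigma)$ is again a maximum point of $\Phi_\eps$, so Step 1 applies to it.

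\textbf{Step 3: Adding the inequalities.} We add the two inequalities and use
\[
\inf_a\sup_b\Xi_1+\sup_a\inf_b\Xi_2\le\sup_\theta(\Xi_1+\Xi_2).
\]
Fix $\theta$ and write $\kappa'=\kappa+(t-s)^2/\eps$. The first order terms add up to
\[
\frac1\eps D\Psi[F^n(\rho),F^n(\sigma)]-\kappa'\big(r(\rho)+r(\sigma)\big).
\]
By \eqref{eq:global}, the nonlocal terms add up to at most
\[
\frac1\eps\sum_{j\in I_c}\Psi(Q_j(\rho),Q_j(\sigma))+\kappa'\big(r(\rho)+r(\sigma)\big).
\]
The vectors $\pi\Sigma_j(\rho)$ and $\pi\Sigma_j(\sigma)$ have norm at most $CR$, whatever $n$ is. So the second order terms add up to at most
\[
\frac1{2\eps}\sum_{j\in I_d}D^2\Psi\big[(\Sigma^n_j(\rho),\Sigma^n_j(\sigma))\big]^2+C\eps .
\]
The terms with $\kappa'$ cancel, and \eqref{eq:key} with $\omega=\eps^2$ gives
\[
0\le(3\eps-\delta)\big(E(\rho)+E(\sigma)\big)+C\eps+\sup_\theta\big(f^\theta(\rho)-f^\theta(\sigma)\big).
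\]
We have $E(\rho)+E(\sigma)\ge1$. The last term tends to $0$ with $\eps$, by \eqref{eq:close} and the uniform continuity of $f$ on $\cC_R\times\Theta$. Letting $\eps\to0$ we obtain $\delta\le0$, a contradiction.
\end{proof}

We say that the controls are \emph{separated} if $\mathsf H^\theta$ and $f^\theta$ are sums of a function of $a$ and a function of $b$, and each $L_j^\theta$ depends on only one of $a$ and $b$.

\begin{corollary}\label{cor:unique}
Let Assumptions \ref{ass:growth}--\ref{ass:cost} hold. Then $V$ is the unique viscosity solution of \eqref{eq:HJB}. If the controls are separated, the upper and lower values coincide.
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{th:exist} and \ref{th:comp}. Apply Theorem \ref{th:exist} to $-f$ and $-g$ with the players interchanged. It shows that the lower value solves \eqref{eq:HJB} with $\sup_b\inf_a$ in place of $\inf_a\sup_b$. For separated controls, the expression in braces in \eqref{eq:sub} is a function of $a$ plus a function of $b$. The two equations are then the same, so the two values agree for $t>0$, and at $t=0$ by continuity.
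\end{proof}

\section{Bounded Coefficients}

In this section no operator $N$ is given. A \emph{standard subsolution} is a bounded upper semicontinuous function $u$ on $(0,T]\times\cD$ such that $u(T,\cdot)\le g$ and
\[
\partial_t\varphi+\inf_a\sup_b\{\cA^\theta\varphi+\cI^\theta u+f^\theta\}\ge0
\]
at every local maximum of $u-\varphi$ on $(0,T)\times\cD$, for every $\varphi$ of class $C^2$ on $\R\times\cT$ in the Fr\'echet sense. Standard supersolutions and solutions are defined accordingly.

\begin{theorem}\label{th:bounded}
Let $\mathsf H^\theta=(\mathsf H^\theta)^*$ and $L_j^\theta$ be bounded operators on $H$ which are norm continuous in $\theta$. Let $f$ and $g$ be bounded and continuous on $\cD\times\Theta$ and $\cD$. Then every standard subsolution lies below every standard supersolution, and $V$ is the unique standard solution of \eqref{eq:HJB}.
\end{theorem}

\begin{proof}
\textbf{Step 1: A Lyapunov operator.} Fix an orthonormal basis and a compact set $\mathcal M\subset\cD$. Choose $k_i\ge i$ such that $\Tr(\one-P_{k_i})\rho\le2^{-i}$ on $\mathcal M$. The proof of Lemma \ref{lem:cutoff}, with $H$ in place of $H_+$, gives convex combinations $A_i$ of the $P_k$, $k\ge k_i$, such that $|\cL^\theta(A_i)[x]|\le2^{-i}\|x\|^2$.

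The bounded diagonal operators $N_k=\one+\sum_{i\le k}(\one-A_i)$ increase to a diagonal operator $N$. Its eigenvalues are finite and nondecreasing, and they tend to infinity. Since $\cL^\theta$ is linear and $\cL^\theta(\one)=0$, we have $\cL^\theta(N_k)[x]\le\|x\|^2$. By monotone convergence, Assumption \ref{ass:lyap} holds with $c_0=1$. Assumptions \ref{ass:growth} and \ref{ass:cost} are clear, and $\mathcal M\subset\cS_2$.

\textbf{Step 2: Comparison.} We show that a standard subsolution $u$ satisfies Definition \ref{def:visc}. The same argument applies to supersolutions. Since $\mathcal M$ may contain any given state, comparison then follows from Theorem \ref{th:comp}.

Let $(t_0,\rho_0)$ maximize $u_h-\varphi$ on a small closed convex neighborhood in $(0,T)\times\cD$. After adding $(t-t_0)^4+\|\rho-\rho_0\|_2^4$ to $\varphi$, it is the only maximum point. Put $E_k(\rho)=\Tr N_k\rho$. By Theorem \ref{th:stegall} there are linear functionals $\ell_k\to0$ such that $u-hE_k-\varphi-\ell_k$ attains its maximum on this neighborhood, at a point $(t_k,\rho_k)$. The lower limit of these maxima is at least $(u_h-\varphi)(t_0,\rho_0)$. In particular $E_k(\rho_k)$ is bounded.

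If $A_1,\dots,A_m\in S_n$ and $k\ge m$, then $N_k\ge m(\one-P_n)$. By \eqref{eq:gentle}, the sequence $(\rho_k)$ is therefore precompact. Moreover $\liminf E_k(\sigma_k)\ge E(\sigma)$ whenever $\sigma_k\to\sigma$ in $\cT_+$. The uniqueness of the maximum point now gives
\[
(t_k,\rho_k)\to(t_0,\rho_0),\qquad u(t_k,\rho_k)\to u(t_0,\rho_0),\qquad E_k(\rho_k)\to E(\rho_0).
\]
On $\cD$ we have $(\cA^\theta+\cI^\theta)E_k(\rho)=\cL^\theta(N_k)[\rho^{1/2}]\le1\le E_k(\rho)$. Hence, at $(t_k,\rho_k)$,
\[
\partial_t(\varphi+\ell_k)+(h'+h)E_k+\inf_a\sup_b\big\{\cA^\theta(\varphi+\ell_k)+\cI^\theta(u-hE_k)+f^\theta\big\}\ge0 .
\]
Letting $k\to\infty$ and using \eqref{eq:limsup}, we obtain \eqref{eq:sub}.

\textbf{Step 3: Existence.} Equation \eqref{eq:lift} has bounded coefficients. So $V$ is defined on all of $\cD$, is bounded, and does not depend on $N$. It is continuous by Theorem \ref{th:conv}, because every convergent sequence of states lies in some $\mathcal M$.

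Let $V-\varphi$ have a local maximum at $(t_0,\rho_0)$. Take $\mathcal M=\{\rho_0\}$ and add the same quartic term to $\varphi$. For $\delta>0$, let $(t_\delta,\rho_\delta)$ maximize $V-\delta E-\varphi$ on a small closed neighborhood. Comparison with $(t_0,\rho_0)$ gives
\[
(t_\delta-t_0)^4+\|\rho_\delta-\rho_0\|_2^4+\delta E(\rho_\delta)\le\delta E(\rho_0).
\]
Thus $\rho_\delta\in\cS_2$, and $(t_\delta,\rho_\delta)\to(t_0,\rho_0)$ by compactness. For bounded coefficients the proof of Theorem \ref{th:exist} works for Fr\'echet test functions, since $F^n(\rho_n)$ then converges in $\cT$. So \eqref{eq:sub} holds at $(t_\delta,\rho_\delta)$ with $h\equiv\delta$. At that point $\cI^\theta V_h\le\cI^\theta V+C\delta$. Letting $\delta\to0$ shows that $V$ is a standard subsolution. The same argument applies to $-V$.
\end{proof}

\section{Applications to Quantum Control}\label{sec:appl}

In both examples all scalar coefficients may depend continuously on $\theta$. A detector of efficiency $\chi\in[0,1]$ on a channel $L$ is represented by an observed channel $\sqrt\chi L$ and an unobserved channel $\sqrt{1-\chi}L$.

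\subsection{A Particle under Position Measurement}
Let $H=L^2(\R^d)$ and let $U\ge0$ be locally integrable. Take $I_c=\emptyset$ and
\[
\mathsf H^\theta=-\Delta+U(x)-\xi(\theta)\cdot x,\qquad L_j^\theta=c_j(\theta)\cdot x,\qquad \xi(\theta),c_j(\theta)\in\R^d .
\]
The controller thus chooses a force, and the strengths and directions of the measurements. Let $N=-\Delta+U+|x|^2+1$, defined as a form sum. It has compact resolvent, and Assumption \ref{ass:growth} holds.

By the standard decay estimates for eigenfunctions, polynomial multiples of any $\psi\in H_n$ belong to $H_+$. Write $\mathsf H^\theta=N-w$, where $w=|x|^2+1+\xi\cdot x$. Evaluating the form of $N$ gives
\[
2\Rea\langle N\psi,-i\mathsf H^\theta\psi\rangle\le2\|\nabla\psi\|\,\|\psi\nabla w\|\le C\|\psi\|_+^2,\qquad\|L_j\psi\|_+^2-\Rea\langle N\psi,L_j^2\psi\rangle=|c_j|^2\|\psi\|^2 .
\]
This is Assumption \ref{ass:lyap}. Corollary \ref{cor:unique} therefore applies to every bounded continuous cost. Examples are the impurity $1-\Tr\rho^2$ and the infidelity $1-\langle\psi_0,\rho\psi_0\rangle$ with respect to a target state. The potential need not be smooth or quadratic, and the states need not be Gaussian.

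\subsection{A Nonlinear Cavity}
Let $H=\ell^2(\mathbb N_0)$, with annihilation operator $\mathsf a$. Let $\mathsf H^\theta$ be a real multiple of $(\mathsf a^*\mathsf a)^2$ plus a symmetric polynomial of degree at most two in $\mathsf a$ and $\mathsf a^*$. Let each $L_j^\theta$ be affine in $\mathsf a$ and $\mathsf a^*$, or of the form $c\,\mathsf a^2+c'$. Each channel may be of any of the three kinds. This covers squeezing drives, thermal noise, two-photon dissipation, adaptive homodyne phases, and photon counting after an adaptive displacement.

Take $N=(\one+\mathsf a^*\mathsf a)^k$ with $k>2$. Then Assumption \ref{ass:growth} holds. On finite sequences, $\cL^\theta(N)$ is the band matrix
\[
i[\mathsf H,N]+\frac12\sum_j\big(L_j^*[N,L_j]+[L_j^*,N]L_j\big).
\]
The terms $|c|^2\mathsf a^{*2}[N,\mathsf a^2]$ are diagonal and nonpositive. All the other terms have entries of order $(1+m)^k$ in row $m$. Hence Assumption \ref{ass:lyap} holds. Assumption \ref{ass:cost} allows unbounded costs, such as the mean photon number and its moments of order less than $k$.

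The matrix $\cL^\theta(P_n)$ has a bounded number of nonzero entries. They lie near the position $(n,n)$ and have size $O(n^2)$. So $\omega_n=O(n^{2-k})$, and for Lipschitz costs Theorem \ref{th:conv} gives
\[
|V(t,\rho)-V_n(t,P_n\rho P_n)|\le C_k\,n^{1-k/2}\big(\Tr(\one+\mathsf a^*\mathsf a)^k\rho\big)^{1/2}.
\]
For coherent and thermal initial states all these moments are finite. The error made in the value by truncating the Fock space then decays faster than every power of $1/n$.

\appendix

\section{Results Quoted from the Literature}

\begin{theorem}[Uhlmann \cite{Uhl}]\label{th:uhl}
For positive operators $B,B'$ on $H_n$ let
\[
\beta(B,B')=\Tr B+\Tr B'-2\Tr(B^{1/2}B'B^{1/2})^{1/2}.
\]
For every Hilbert space $\mathcal K$ and all $X,Y\in L_2(\mathcal K,H_n)$,
\[
\beta(XX^*,YY^*)=\min\{\|X-YU\|_2^2:\ U\text{ unitary on }\mathcal K\}.
\]
\end{theorem}

The minimum is attained because $X^*Y$ has finite rank. The first formula shows that $\beta$ is continuous and homogeneous, and smooth on pairs of positive definite operators. The second one, applied to block rows $[X_1,X_2]$ and $[Y_1,Y_2]$, shows that $\beta$ is subadditive.

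\begin{theorem}[{\cite[Theorem 3.2]{CIL}}]\label{th:CI}
For $i=1,2$, let $\mathcal W_i$ be real valued and upper semicontinuous on a locally compact subset of a Euclidean space. Suppose that $\mathcal W_1(y_1)+\mathcal W_2(y_2)-\phi(y_1,y_2)$ has a local maximum at $\bar y$, and that $\phi$ is $C^2$ near $\bar y$. Then for every $\eps>0$ there are symmetric matrices $\mathbf M_i$ such that $(D_{y_i}\phi(\bar y),\mathbf M_i)\in\bar J^{2,+}\mathcal W_i(\bar y_i)$ and $\mathrm{diag}(\mathbf M_1,\mathbf M_2)\le D^2\phi(\bar y)+\eps\,\mathrm{Id}$.
\end{theorem}

Here $\bar J^{2,+}\mathcal W(y)$ consists of the limits of second order superjets at points $y_k\to y$ with $\mathcal W(y_k)\to\mathcal W(y)$.

\begin{theorem}[\cite{BHL}]\label{th:BHL}
Consider a controlled equation in a Euclidean space, driven by Wiener and Poisson processes, with controls and strategies as in Section \ref{sec:control}. Let the coefficients and the costs be continuous, and Lipschitz in the state uniformly in the controls. Then the upper value $v$ is deterministic and continuous. If $y(\cdot)$ denotes the state started from $y$ at time $t$, then for $t<t+\tau\le T$,
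\[
v(t,y)=\esssup_{\mathbf b}\essinf_{a(\cdot)}\EE_t\Big[\int_t^{t+\tau}f^{\theta(s)}(y(s))\dd s+v(t+\tau,y(t+\tau))\Big].
\]
\end{theorem}

\begin{theorem}[Stegall \cite{Ste}]\label{th:stegall}
Let $w$ be real valued, upper semicontinuous and bounded above on a nonempty closed bounded convex subset of a Banach space with the Radon--Nikod\'ym property. Then there are continuous linear functionals $\ell$ of arbitrarily small norm such that $w-\ell$ attains its maximum.
\end{theorem}

The space $\R\times\cT$ has this property because it is a separable dual space.

\begin{thebibliography}{99}
\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.
\bibitem{BH} A. Barchielli and A. S. Holevo, \emph{Constructing quantum measurement processes via classical stochastic calculus}, Stochastic Process. Appl. \textbf{58} (1995), 293--317.
\bibitem{Bel} V. P. Belavkin, \emph{Nondemolition measurements, nonlinear filtering and dynamic programming of quantum stochastic processes}, Modeling and Control of Systems, Lect. Notes Control Inf. Sci., vol. 121, Springer, 1989, pp. 245--265.
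\bibitem{BNM} V. P. Belavkin, A. Negretti, and K. M{\o}lmer, \emph{Dynamical programming of continuously observed quantum systems}, Phys. Rev. A \textbf{79} (2009), 022123.
\bibitem{BEB} L. Bouten, S. Edwards, and V. P. Belavkin, \emph{Bellman equations for optimal feedback control of qubit states}, J. Phys. B \textbf{38} (2005), 151--160.
\bibitem{BHL} R. Buckdahn, Y. Hu, and J. Li, \emph{Stochastic representation for solutions of Isaacs' type integral-partial differential equations}, Stochastic Process. Appl. \textbf{121} (2011), 2715--2750.
\bibitem{CAAL} S. Chalal, N. H. Amini, H. Amini, and M. Lauri\`ere, \emph{Dynamic programming principle and stabilization for mean-field quantum filtering systems}, arXiv:2602.12472 (2026).
\bibitem{CF} A. M. Chebotarev and F. Fagnola, \emph{Sufficient conditions for conservativity of minimal quantum dynamical semigroups}, J. Funct. Anal. \textbf{153} (1998), 382--404.
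\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.
\bibitem{dFGSW} F. de Feo, F. Gozzi, A. \'Swi\k{e}ch, and L. Wessels, \emph{Stochastic optimal control of interacting particle systems in Hilbert spaces and applications}, arXiv preprint (2025).
\bibitem{DJ} A. C. Doherty and K. Jacobs, \emph{Feedback control of quantum systems using continuous state estimation}, Phys. Rev. A \textbf{60} (1999), 2700--2711.
\bibitem{FGS} G. Fabbri, F. Gozzi, and A. \'Swi\k{e}ch, \emph{Stochastic optimal control in infinite dimension}, Springer, 2017.
\bibitem{GBS} J. Gough, V. P. Belavkin, and O. G. Smolyanov, \emph{Hamilton--Jacobi--Bellman equations for quantum filtering and control}, arXiv:quant-ph/0502155 (2005).
\bibitem{GS} F. Gozzi and A. \'Swi\k{e}ch, \emph{Hamilton--Jacobi--Bellman equations for the optimal control of the Duncan--Mortensen--Zakai equation}, J. Funct. Anal. \textbf{172} (2000), 466--510.
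\bibitem{Hol} A. S. Holevo, \emph{On dissipative stochastic equations in a Hilbert space}, Probab. Theory Related Fields \textbf{104} (1996), 483--500.
\bibitem{JS} K. Jacobs and A. Shabani, \emph{Quantum feedback control: how to use verification theorems and viscosity solutions to find optimal protocols}, arXiv:0808.1102 (2008).
\bibitem{Kol} V. N. Kolokoltsov, \emph{Dynamic quantum games}, Dyn. Games Appl. \textbf{12} (2022), 552--573.
\bibitem{Kol2} V. N. Kolokoltsov, \emph{Quantum filtering and propagation of chaos for open quantum systems, with applications to quantum feedback control and quantum mean-field games}, arXiv:2607.08507 (2026).
\bibitem{Lio2} P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second order equations and optimal stochastic control in infinite dimensions. II. Optimal control of Zakai's equation}, Lecture Notes in Math., vol. 1390, Springer, 1989, pp. 147--170.
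\bibitem{Lio3} P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order equations and optimal stochastic control in infinite dimensions. III}, J. Funct. Anal. \textbf{86} (1989), 1--18.
\bibitem{MR} C. M. Mora and R. Rebolledo, \emph{Regularity of solutions to linear stochastic Schr\"odinger equations}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{10} (2007), 237--259.
\bibitem{Sri} S. S. Sritharan, \emph{Hamilton--Jacobi theory in commutative and noncommutative spaces}, arXiv:2612.00658 (2026).
\bibitem{Ste} C. Stegall, \emph{Optimization of functions on certain subsets of Banach spaces}, Math. Ann. \textbf{236} (1978), 171--176.
\bibitem{TZ} S. Tang and J. Zhou, \emph{Optimal control of unbounded stochastic evolution systems in Hilbert spaces}, arXiv:2602.07793 (2026).
\bibitem{Uhl} A. Uhlmann, \emph{The ``transition probability'' in the state space of a $*$-algebra}, Rep. Math. Phys. \textbf{9} (1976), 273--279.
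\end{thebibliography}

\end{document}
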